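\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\uu}{\underline u}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Sharp regularity for the Monge-Amp\`ere equation in polytopes]
{Sharp global regularity for the Monge-Amp\`ere equation in convex polytopes without a $C^2$ subsolution}
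\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for the Monge-Amp\`ere equation in a bounded convex polytope of any dimension. Huang and Shen obtained global $C^{1,1}$, $C^2$ and $C^{2,\alpha}$ regularity from a global $C^2$ subsolution. We show that it suffices to have an Alexandrov subsolution, other than the solution itself, which is differentiable on the faces of codimension two, and that this condition is optimal. We also find the best H\"older exponent as an explicit function of the data.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded convex domain. This paper concerns convex solutions of the Dirichlet problem
\begin{equation}\label{MA}
\begin{split}
\det D^2u&=f\quad\text{in }\Om,\\
u&=\varphi\quad\text{on }\p\Om,
\end{split}
\end{equation}
where $f$ is positive on $\oO$.

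For smooth uniformly convex domains, global $C^{2,\alpha}$ estimates go back to Ivochkina \cite{Iv}, Krylov \cite{Kr} and Caffarelli-Nirenberg-Spruck \cite{CNS}. The optimal assumptions on the data were found by Trudinger-Wang \cite{TW} and Savin \cite{Sa}. Guan-Spruck \cite{GS} and Guan \cite{Gu} showed that a smooth subsolution can take the place of uniform convexity. Domains with corners were taken up by Le-Savin \cite{LS}, who classified the solutions in a quadrant and proved $C^{2,\alpha}$ estimates in polygons with a strict $C^2$ subsolution. Huang-Shen found expansions at a planar corner in \cite{HS0}, and treated polytopes of all dimensions in \cite{HS}. To state their theorem and ours, we fix some notation.

\begin{itemize}
\item {\bf The polytope.} $\Om=\{\ell_1>0,\dots,\ell_N>0\}$ is bounded, each $\ell_i$ is affine with unit gradient $\nu_i$, and the sets $F_i=\oO\cap\{\ell_i=0\}$ are the distinct $(n-1)$-faces, or facets. $\Om$ is \emph{simple} if every vertex lies on exactly $n$ facets.
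\item {\bf Ridges and skeletons.} A \emph{ridge} is an $(n-2)$-face $E=F_i\cap F_j$. The union of the faces of dimension at most $k$ is $\Gamma_k$, and $\Gamma_{-1}=\emptyset$.
\item {\bf Tangent planes.} $\tau_y(x)=\varphi(y)+\nabla\varphi(y)\cdot(x-y)$.
\item {\bf Subsolutions.} A \emph{subsolution} is a convex $\uu\in C(\oO)$ with $\uu=\varphi$ on $\p\Om$ and $\det D^2\uu\ge f$ in the Alexandrov sense.
\item {\bf The solution.} $u\in C(\oO)$ denotes the Alexandrov solution of \eqref{MA}. It exists and is unique whenever $\varphi|_{\p\Om}$ has a continuous convex extension to $\oO$ \cite{Ha}, which we always assume.
\end{itemize}

\begin{definition}[{\bf A-condition}, \cite{HS}]
The dihedral angle $\theta$ at a ridge $F_i\cap F_j$, measured by a positive definite matrix $A$, is given by
\[
\cos\theta=-\frac{A^{-1}\nu_i\cdot\nu_j}{\sqrt{(A^{-1}\nu_i\cdot\nu_i)(A^{-1}\nu_j\cdot\nu_j)}}.
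\]
A function $w\in C^2(\oO)$ satisfies the \emph{A-condition} at $y\in\Gamma_{n-2}$ if $D^2w(y)>0$ and the angles at all ridges through $y$, measured by $D^2w(y)$, are at most $\pi/2$. If they are less than $\pi/2$, it satisfies the \emph{strong A-condition}.
\end{definition}

The following conditions on the data were introduced in \cite{HS}. They are empty if $n=2$.
\begin{itemize}
\item[(C1)] $\det D^2\varphi=f$ on $\Gamma_{n-3}$.
\item[(C2)] The A-condition holds for $\varphi$ at every point of $\Gamma_{n-3}$.
\end{itemize}

\begin{theoremA}[{\cite[Theorems 1.1 and 1.2]{HS}}]
Let $0<f\in C^\beta(\oO)$ and $\varphi\in C^{2,\beta}(\oO)$, $0<\beta<1$. Suppose that \eqref{MA} has a subsolution $\uu\in C^2(\oO)$. Then $u\in C^{1,1}(\oO)\cap C^2(\oO\setminus\Gamma_{n-3})$, and $u\in C^2(\oO)$ if {\rm(C1)} and {\rm(C2)} hold. Suppose further that $\varphi$ satisfies the strong A-condition on $\Gamma_{n-3}$, and that on $\Gamma_{n-2}\setminus\Gamma_{n-3}$ either $\det D^2\uu>f$ or $\uu$ satisfies the strong A-condition. Then $u\in C^{2,\alpha}(\oO)$ for some $\alpha\in(0,\beta)$.
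\end{theoremA}

To our knowledge, this is the strongest result available for $n\ge3$. Its authors point out that the $C^2$ subsolution is crucial there and is difficult to construct. We replace it by a condition of first order.

\begin{definition}[{\bf D-condition}]
A convex function $w\in C(\oO)$ with $w=\varphi$ on $\p\Om$ satisfies the \emph{D-condition} if $w\ge\tau_y$ in $\Om$ for every $y\in\Gamma_{n-2}$.
\end{definition}

By Lemma \ref{lem-D}, this says exactly that $w$ is differentiable at each point of $\Gamma_{n-2}$. Our standing assumption is that, for some $\beta\in(0,1)$ and $\Lambda\ge1$,
\begin{equation}\label{H}
\begin{gathered}
f\ge\Lambda^{-1},\qquad \|f\|_{C^\beta(\oO)}+\|\varphi\|_{C^{2,\beta}(\oO)}\le\Lambda,\\
D^2\varphi(x)\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2\quad\text{for }x\in F_i,\ \xi\perp\nu_i,\ 1\le i\le N.
\end{gathered}
\end{equation}
Uniform convexity along the facets is necessary for $u\in C^{1,1}(\oO)$, and it is automatic in Theorem A.

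\begin{definition}[$c_E$, $\theta_E$]
For a face $G$, let $D_G(y)$ be the determinant of the restriction of $D^2\varphi(y)$ to the directions tangent to $G$, with $D_G=1$ if $G$ is a point. For $y$ in a ridge $E=F_i\cap F_j$, put
\[
c_E(y)=\big(1-(\nu_i\cdot\nu_j)^2\big)\frac{f(y)\,D_E(y)}{D_{F_i}(y)\,D_{F_j}(y)}.
\]
If $c_E(y)\le1$, put $\theta_E(y)=\arcsin\sqrt{c_E(y)}\in(0,\pi/2]$.
\end{definition}

\begin{theorem}\label{main1}
Assume \eqref{H}, and suppose that \eqref{MA} has a subsolution $\uu$ satisfying the D-condition.
\begin{itemize}
\item[(a)] We have $u\in C^{1,1}(\oO)$ and $C^{-1}I\le D^2u\le CI$, where $C$ depends only on $\Om,\beta,\Lambda$. Moreover, $c_E\le1$ on every ridge $E$.
\item[(b)] If $\uu\not\equiv u$, then $u\in C^2(\oO\setminus\Gamma_{n-3})$. For $y\in E\setminus\Gamma_{n-3}$, the angle at $E$ measured by $D^2u(y)$ is $\theta_E(y)$.
\item[(c)] If $\uu\not\equiv u$, then $u\in C^2(\oO)$ if and only if {\rm(C1)} and {\rm(C2)} hold.
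\end{itemize}
\end{theorem}

No norm of $\uu$ enters the estimate in (a). Taking $\uu=u$, we see that a solution which is differentiable on $\Gamma_{n-2}$ is globally $C^{1,1}$.

Our second theorem shows that the hypothesis is also necessary, and gives the H\"older exponent.

\begin{theorem}\label{main2}
Assume \eqref{H}, {\rm(C1)}, {\rm(C2)}, and that $c_E<1$ on every ridge $E$. Set
\[
\theta_*=\max_E\max_{y\in E}\theta_E(y),\qquad \alpha_*=\frac{\pi}{\theta_*}-2>0 .
\]
Let $\alpha=\min\{\beta,\alpha_*\}$ if $\beta\ne\alpha_*$, and let $\alpha\in(0,\beta)$ be arbitrary if $\beta=\alpha_*$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a subsolution $\uu\not\equiv u$ satisfying the D-condition.
\item[(ii)] $u\in C^2(\oO)$, and $u$ satisfies the A-condition on $\Gamma_{n-2}$.
\item[(iii)] $u\in C^{2,\alpha}(\oO)$, and $u$ satisfies the A-condition on $\Gamma_{n-2}$.
\end{itemize}
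If $n\ge3$, the A-condition in {\rm(ii)} and {\rm(iii)} is automatic. Under {\rm(i)}, $\|u\|_{C^{2,\alpha}(\oO)}$ is bounded in terms of $\Om,\beta,\Lambda,\theta_*,\alpha$ and a positive lower bound for $\max(u-\uu)$.
\end{theorem}

These two theorems contain all the regularity statements of Theorem A; see Remark \ref{rem-A}. The third shows that they are sharp.

\begin{theorem}\label{main3}
Let the data satisfy the assumptions and the equivalent conditions of Theorem \ref{main2}. Let $0\le\chi\in C_c^\infty(\Om)$, $\chi\not\equiv0$, and for $s\ge0$ let $u_s$ solve \eqref{MA} with right-hand side $f+s\chi$. There is $s_*\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] If $s<s_*$, then $u_s\in C^{2,\alpha}(\oO)$. At most one of these solutions belongs to $C^{2,\alpha'}(\oO)$ for some $\alpha'$ with $\alpha_*<\alpha'<1$.
\item[(b)] $u_{s_*}\in C^{1,1}(\oO)$. If $n\ge3$, then $u_{s_*}\notin C^2(\oO)$.
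\item[(c)] If $s>s_*$, then $u_s$ is Lipschitz, but is not differentiable at some point of $\Gamma_{n-2}$.
\end{itemize}
Every simple polytope carries smooth data of this kind, with $\alpha_*$ as small as we please.
\end{theorem}

\begin{remark}
By (a), the exponent $\alpha_*$ cannot be increased, even for smooth data. By (b), the condition $\uu\not\equiv u$ cannot be dropped from Theorem \ref{main1} when $n\ge3$, even if $\uu\in C^{1,1}(\oO)$. By (c), a Lipschitz subsolution $\uu\not\equiv u$ is not enough. We do not decide the endpoint case $\alpha=\beta=\alpha_*$.
\end{remark}

Two results proved in \cite{HS} for $n=2,3$ are extended here to every dimension. Proposition \ref{prop-simple} shows that each simple polytope carries a function satisfying the strong A-condition. Theorem \ref{thm-small} gives a criterion for $C^{2,\alpha}$ regularity which mentions no subsolution.

We follow the blow-up scheme of \cite{LS,HS}. In \cite{HS}, the Taylor polynomial of the $C^2$ subsolution lies below every blow-up, and the Liouville theorems there assume a lower bound of this kind. The main new ingredients here are Liouville theorems without that assumption, in wedges and in non-obtuse simplicial cones. They rest on the planar classification of Le and Savin. The stability of acute corners and the instability of obtuse ones were also discovered in \cite{LS}, and for $n=2$ the qualitative part of Theorem \ref{main1} is essentially contained in \cite[Section 5]{LS}. The exponent $\pi/\theta$ is familiar from linear corner problems. For a planar model problem, it and its optimality appear in \cite{HS0}.

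The paper is arranged as follows. Section 2 contains the $C^{1,1}$ estimate and Section 3 the Liouville theorems. Theorem \ref{main1} is proved in Sections 4 and 5. Section 6 contains the proofs of Theorems \ref{main2} and \ref{main3} and the criterion without subsolutions. A barrier is constructed in the Appendix.

\section{Global $C^{1,1}$ estimate}

Positive constants depending only on $\Om,\beta,\Lambda$ are called universal and are denoted by $c,C$. We write $d(x)=\dist(x,\Gamma_{n-2})$. For a set $J$ of indices, let $F_J=\bigcap_{i\in J}F_i$. Then
\begin{equation}\label{poly}
\dist(x,F_J)\le C\sum_{i\in J}\ell_i(x),\qquad x\in\oO,
\end{equation}
where the distance to the empty set is read as $\diam\Om$. Indeed, write $x$ as a convex combination of vertices, and let $t$ be the total weight of those outside $F_J$. The distance is at most $t\diam\Om$ and the sum is at least $ct$. By \eqref{poly}, there is a universal $c_0\le1/2$ such that $B_{c_0d(x)}(x)$ meets at most one hyperplane $\{\ell_i=0\}$.

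We use the basic theory of Alexandrov solutions \cite{Fi}: the comparison principle, stability under locally uniform limits, Alexandrov's maximum principle, and the \emph{volume bound} $|S|\le Ch^{n/2}$ for any convex $S\subset\Om$ on which $0\le u-L\le h$ with $L$ affine. If $\tilde u$ solves \eqref{MA} with right-hand side $\tilde f\le f+\e$, then comparison with $u+\frac12\e^{1/n}(|x-x_0|^2-(\diam\Om)^2)$, $x_0\in\Om$, gives
\begin{equation}\label{stab}
\tilde u\ge u-C\e^{1/n}.
\end{equation}

We also need two estimates for convex solutions of $\det D^2w=g$, where $g\ge K^{-1}$ and $\|g\|_{C^\beta}\le K$. In both, $C'$ depends only on $n,\beta,K$.
\begin{itemize}
\item {\bf Interior estimate} (Caffarelli \cite{Ca}). If the domain $S$ is convex, $B_{1/K}\subset S\subset B_K$, and $w$ is constant on $\p S$, then $\|D^2w\|_{C^\beta(B_{1/(2K)})}\le C'$.
\item {\bf Boundary estimate} (Savin \cite[Theorems 1.1 and 7.1]{Sa}). Let $w\ge0$ be continuous on the closed half ball $\overline{B_1^+}$, and suppose that $w\ge\e x_n$ fails for every $\e>0$. Assume $K^{-1}|x|^2\le w\le K|x|^2$ on $\p B_1^+$ and $\|w|_{\{x_n=0\}}\|_{C^{2,\beta}}\le K$. Then $|w-P|\le C'|x|^{2+\beta}$ for a convex quadratic form $P$ with $|D^2P|\le C'$ and $\det D^2P=g(0)$.
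\end{itemize}

\begin{lemma}\label{lem-D}
Let $w\in C(\oO)$ be convex, $w=\varphi$ on $\p\Om$, and $y\in\Gamma_{n-2}$. Then $w\le\tau_y+C|x-y|^2$ in $\Om$. Moreover, $w$ is differentiable at $y$ if and only if $w\ge\tau_y$.
\end{lemma}

\begin{proof}
Let $y\in F_i\cap F_j$, $i\ne j$. In the direction $\nu_i-\nu_j$, the function $\ell_i$ increases and $\ell_j$ decreases at a definite rate. So the chord of $\Om$ through $x$ in this direction has length at most $C(\ell_i+\ell_j)(x)\le C|x-y|$. At its ends $w-\tau_y=\varphi-\tau_y\le C|x-y|^2$, and convexity gives the upper bound. Hence $w\ge\tau_y$ implies differentiability. Conversely, a gradient of $w$ at $y$ agrees with $\nabla\varphi(y)$ along $F_i$ and $F_j$, so it equals $\nabla\varphi(y)$. Then $w\ge\tau_y$ by convexity.
\end{proof}

\begin{lemma}\label{lem-vol}
Let $z\in\oO$ and let $L$ be affine. If $0\le u-L\le K|x-z|^2$ in $\Om$, then $u-L\ge c_K|x-z|^2$ in $\Om$, where $c_K>0$ depends only on $K,\Om,\Lambda$.
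\end{lemma}

\begin{proof}
Let $(u-L)(x)<h\le2K(\diam\Om)^2$. The convex set $\{u-L<h\}$ contains $x$ and $\Om\cap B_{\sqrt{h/K}}(z)$, and the latter contains a ball of radius comparable to $\sqrt h$. So its volume is at least a fixed multiple of $h^{(n-1)/2}|x-z|$. The volume bound gives $c_K|x-z|^2\le h$.
\end{proof}

\begin{theorem}\label{thm-C11}
Assume \eqref{H} and that $u$ satisfies the D-condition. Then
\begin{equation}\label{C11}
C^{-1}I\le D^2u\le CI\quad\text{in }\Om,
\end{equation}
and, for $x\in\oO\setminus\Gamma_{n-2}$,
\begin{equation}\label{weighted}
[D^2u]_{C^\beta(\oO\cap B_{cd(x)}(x))}\le Cd(x)^{-\beta}.
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1. For each $z\in\p\Om$ there is an affine function $L_z$ with}
\begin{equation}\label{sep}
c|x-z|^2\le u-L_z\le C|x-z|^2\quad\text{in }\Om.
\end{equation}
For $z\in\Gamma_{n-2}$, take $L_z=\tau_z$ and use Lemmas \ref{lem-D} and \ref{lem-vol}.

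Let $z\in F_i\setminus\Gamma_{n-2}$ and $\delta=d(z)=|z-y|$, where $y\in\Gamma_{n-2}$. We have $|\tau_y-\tau_z|\le C\delta(\delta+|x-z|)$. So \eqref{sep} at $y$ gives, for a large universal $R$,
\begin{equation}\label{far}
u-\tau_z\le C(\delta^2+|x-z|^2)\ \text{ in }\Om,\qquad u-\tau_z\ge c_1|x-z|^2\ \text{ in }\oO\setminus B_{R\delta}(z).
\end{equation}
For $x\in\oO$, choose by \eqref{poly} a point $x'\in F_i$ with $|x-x'|\le C\ell_i(x)$. By \eqref{H}, $(\varphi-\tau_z)(x')\ge c|x'-z|^2$ and $|\nabla(\varphi-\tau_z)(x')|\le C|x'-z|$. Expanding at $x'$, and decreasing $c_1$ if necessary, we get
\begin{equation}\label{near}
\varphi-\tau_z\ge c_1|x-z|^2-C_1\ell_i^2\quad\text{in }\oO.
\end{equation}
In $D=\Om\cap B_{R\delta}(z)$ consider
\[
b=\tau_z+c_1|x-z|^2+M\ell_i^2-(M+C_1)R\delta\,\ell_i,
\]
with $M$ universal and so large that $\det D^2b\ge\Lambda$. Since $\ell_i\le R\delta$ in $D$, \eqref{far} and \eqref{near} give $b\le u$ on $\p D$, and hence in $D$. Together with \eqref{far}, this yields
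\[
u\ge\tau_z+c_1|x-z|^2-C\delta\,\ell_i\quad\text{in }\Om.
\]

Let $a$ be the largest number for which $L_z:=\tau_z+a\ell_i\le u$. The last inequality, and \eqref{far} at $z+\frac12c_0\delta\nu_i$, show that $|a|\le C\delta$. Rotate so that $\nu_i=e_n$, and set
\[
w(x)=(c_0\delta)^{-2}(u-L_z)(z+c_0\delta x),\qquad x\in B_1^+.
\]
Then $w\ge0$, $c_1|x|^2-Cx_n\le w\le C$, and $w\le C|x|^2$ on $\{x_n=0\}$. For $h\le1$, the set $\{w<h\}$ contains a disc of radius $c\sqrt h$ in $\{x_n=0\}$, so the volume bound gives $w\ge cx_n^2$. The two lower bounds show that $w\ge c$ on the curved part of $\p B_1^+$. The boundary estimate therefore applies. It gives a convex quadratic polynomial $P_z$, tangent to $L_z$ at $z$, with $|D^2P_z|\le C$, $\det D^2P_z=f(z)$ and
\begin{equation}\label{savin}
|u-P_z|\le C\delta^{-\beta}|x-z|^{2+\beta}\quad\text{in }\Om\cap B_{c_0\delta}(z).
\end{equation}
The upper bound in \eqref{sep} follows from \eqref{savin} inside this ball, and from \eqref{far} and $|a|\le C\delta$ outside it. Lemma \ref{lem-vol} gives the lower bound.

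{\it Step 2. Interior points.} Let $x_0\in\Om$, $r=\dist(x_0,\p\Om)$, and let $L$ be a supporting affine function of $u$ at $x_0$. For $z\in\p\Om$, evaluate $L-L_z\le u-L_z$ at $z+t(x_0-z)$. By \eqref{sep},
\[
(1-t)(u-L)(z)\ge(ct-Ct^2)|x_0-z|^2,\qquad 0<t<1.
\]
Taking $t$ small, we find $u-L\ge2c_2r^2$ on $\p\Om$. So $S=\{u-L<c_2r^2\}$ is compactly contained in $\Om$. By \eqref{sep} at the boundary point nearest to $x_0$, the function $u-L$ has Lipschitz constant at most $Cr$ in $B_{r/2}(x_0)$. Thus $S\supset B_{cr}(x_0)$, and the volume bound gives $S\subset B_{Cr}(x_0)$. By the interior estimate,
\[
|D^2u(x_0)|\le C,\qquad [D^2u]_{C^\beta(B_{cr}(x_0))}\le Cr^{-\beta}.
\]
With the equation, this proves \eqref{C11}.

The last estimate and \eqref{savin} combine in the standard way to give \eqref{weighted}. Namely, when $r\le cd(x_0)$, one applies the linear Schauder estimate in $B_{cr}(x_0)$ to $u-P_z$, where $z$ is the nearest boundary point, and compares the polynomials $P_z$ at different points. The same argument is written out in Step 2 of the proof of Theorem \ref{main2}.
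\end{proof}

Interpolation with \eqref{weighted} gives the following. If $x\in\oO\setminus\Gamma_{n-2}$, $P$ is a quadratic polynomial, and $|u-P|\le\e d(x)^2$ in $\Om\cap B_{d(x)}(x)$, then
\begin{equation}\label{interp}
|D^2u(x)-D^2P|\le C\big(\e+\e^{\beta/(2+\beta)}\big).
\end{equation}

\section{Solutions in cones}

In this section $\ell_i(x)=\nu_i\cdot x$, where $\nu_1,\dots,\nu_k$ are linearly independent unit vectors, $k\ge2$, and
\[
V=\{\ell_1>0,\dots,\ell_k>0\}\subset\R^n .
\]
We consider convex functions $U\in C(\overline V)$ whose Hessian is bounded in $V$ and has constant positive determinant. Such a function is uniformly convex, hence smooth in $V$. Writing $(U^{ab})=(D^2U)^{-1}$, the operator $\mathcal L=U^{ab}\p_{ab}$ is uniformly elliptic and annihilates the first derivatives of $U$.

\begin{lemma}\label{lem-max}
Let $w\in C^2(V)$ be globally Lipschitz in $\overline V$. If $\mathcal Lw=0$ in $V$ and $w\ge0$ on $\p V$, then $w\ge0$ in $V$.
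\end{lemma}

\begin{proof}
Let $K$ be the Lipschitz constant, $\ell=\ell_1+\ell_2$ and $\delta(x)=\dist(x,\p V)$. Then $-w\le K\delta\le K\ell/2$, so $m=\sup_V(-w/\ell)$ is finite. Suppose $m>0$. The function $g=w+m\ell$ is nonnegative and $\mathcal Lg=0$. Given $\eta\in(0,m/2)$, choose $x\in V$ with $g(x)\le\eta\ell(x)$, and write $\delta=\delta(x)$. Then $m\ell(x)/2\le-w(x)\le K\delta$, so
\[
g(x)\le 2K\eta\delta/m.
\]
Let $z\in\p V$ with $|z-x|=\delta$. Since $\ell(x)\ge2\delta$,
\[
g(z)\ge m\ell(z)\ge m_1\delta,\qquad m_1:=m(2-|\nu_1+\nu_2|)>0.
\]
As $g$ is Lipschitz, $g(z+t(x-z))\ge m_1\delta/2$ for some $t\in(0,1)$ independent of $\eta$. The Krylov-Safonov Harnack inequality \cite[Chapter 9]{GT} in $B_\delta(x)$ gives $g(x)\ge m_2\delta$, with $m_2>0$ independent of $\eta$. This is a contradiction for small $\eta$.
\end{proof}

For $0<c\le1$, set $P_c^\pm(x)=\frac12|x|^2\pm\sqrt{1-c}\,x_1x_2$. We use the following part of the planar classification.

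\begin{theoremB}[{\cite[Theorem 1.3]{LS}}]
Let $U\ge0$ be a convex solution of $\det D^2U=c>0$ in $(\R_+)^2$ with $U=\frac12|x|^2$ on the boundary. Then $c\le1$ and $P_c^-\le U\le P_c^+$. Moreover, either $U=P_c^-$, or $U=P_c^++o(|x|^2)$ as $x\to0$.
\end{theoremB}

\begin{theorem}\label{thm-wedge}
Let $U$ be a convex solution of $\det D^2U=c>0$ in $(\R_+)^2\times\R^{n-2}$, with bounded Hessian and with $U=\frac12|x|^2$ on the boundary. Then $U-\frac12|x|^2$ depends only on $(x_1,x_2)$, and all the conclusions of Theorem B hold.
\end{theorem}

\begin{proof}
For $l\ge3$, apply Lemma \ref{lem-max} to $\pm(\p_lU-x_l)$. This gives the first assertion. The boundary data force $\nabla U(0)=0$, so $U\ge0$, and Theorem B applies to $U(x_1,x_2,0)$.
\end{proof}

When $c<1$, the wedge carries non-quadratic solutions between $P_c^-$ and $P_c^+$ \cite{LS}. A third face removes this freedom. The next theorem should be compared with \cite[Theorem 3.1]{HS}, where $U\ge\frac12|x|^2$ is assumed.

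\begin{theorem}\label{thm-cone}
Let $k\ge3$ and $\nu_i\cdot\nu_j\le0$ for $i\ne j$. Let $U$ be a convex solution of
\[
\det D^2U=1\ \text{ in }V,\qquad U=\tfrac12|x|^2\ \text{ on }\p V,
\]
with bounded Hessian. Then $U=\frac12|x|^2$.
\end{theorem}

\begin{proof}
Put $v=\frac12|x|^2-U$, and choose vectors $\zeta_1,\dots,\zeta_k$ with $\nu_i\cdot\zeta_j=\delta_{ij}$. For $x\in V$ and $i\ne j$, the parallelogram with vertex $x$ and sides $-\ell_i(x)\zeta_i$, $-\ell_j(x)\zeta_j$ lies in $\overline V$, and $v$ vanishes at its other three vertices. Since $D^2v$ is bounded, there is $K$ such that
\begin{equation}\label{vij}
|v|\le K\ell_i\ell_j\quad\text{in }V,\qquad i\ne j.
\end{equation}

{\it Step 1. $v\ge0$.} As in \cite{HS}, we use $\Delta U\ge n$, that is, $\Delta v\le0$. The angle condition gives $\Delta(\ell_1\ell_2\ell_3)\le0$ in $V$. So for $\e>0$ the function $(-v-\e\ell_1\ell_2\ell_3)^+$, extended by zero outside $V$, is subharmonic in $\R^n$. By \eqref{vij} it vanishes unless $\ell_1,\ell_2,\ell_3<K/\e$. It is therefore bounded and supported in a slab. The mean value inequality on large balls shows that it is zero. Now let $\e\to0$.

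{\it Step 2. $v$ is nondecreasing in each direction $\zeta_l$.} The function $w=\zeta_l\cdot\nabla v$ is Lipschitz and $\mathcal Lw=0$. It vanishes on the faces $\{\ell_i=0\}$, $i\ne l$, to which $\zeta_l$ is tangent. On $\{\ell_l=0\}$ it is nonnegative by Step 1. Lemma \ref{lem-max} gives $w\ge0$.

{\it Step 3. A bound from each pair of faces.} Fix $i\ne j$ and let $\zeta=\sum_{l\ne i,j}\zeta_l$. As $t\to\infty$, the domains $V-t\zeta$ increase to the wedge $W=\{\ell_i>0,\ell_j>0\}$. By Step 2 and \eqref{vij}, $v(\cdot+t\zeta)$ increases to a finite limit $v_\infty$, which vanishes on $\p W$. The function $\frac12|x|^2-v(x+t\zeta)$ differs from $U(x+t\zeta)$ by an affine function. Hence $\frac12|x|^2-v_\infty$ is convex in $W$, with bounded Hessian of determinant $1$.

A linear change of variables brings this wedge problem to the form in Theorem \ref{thm-wedge}; the change is described at the start of Section 4. Thus $\frac12|x|^2-v_\infty$ lies above the smaller of the two, possibly equal, convex quadratic solutions. Write that solution as $\frac12|x|^2-\kappa_{ij}\ell_i\ell_j$. We have shown that
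\begin{equation}\label{kappa}
0\le v\le\kappa_{ij}\ell_i\ell_j\quad\text{in }V,
\end{equation}
where $A_{ij}:=I-\kappa_{ij}D^2(\ell_i\ell_j)$ is positive definite and $\det A_{ij}=1$.

{\it Step 4. Averaging two bounds.} If $\kappa_{12}=0$, we are done. Otherwise $A_{12}\ne A_{13}$, and the strict concavity of $\log\det$ gives $\det\frac12(A_{12}+A_{13})>1$. Let $\ell=\ell_1+\dots+\ell_k$ and
\[
Q=\tfrac12(\kappa_{12}\ell_1\ell_2+\kappa_{13}\ell_1\ell_3)+\e\ell^2 ,
\]
with $\e>0$ so small that $I-D^2Q>0$ and $\det(I-D^2Q)>1$. By concavity again,
\begin{equation}\label{strict}
I-mD^2Q>0,\qquad \det(I-mD^2Q)>1\qquad\text{for }0<m\le1.
\end{equation}

We finish with a sliding argument of the kind used in \cite[Section 3]{HS}. By \eqref{kappa}, $m=\sup_Vv/Q$ lies in $[0,1]$. Suppose $m>0$, and choose points $x^s$ with $v(x^s)/Q(x^s)\to m$. Write $x^s=p^s+r_sz^s$, where $\ell_1(p^s)=\dots=\ell_k(p^s)=0$, $r_s=\ell(x^s)$, and $z^s$ lies in the convex hull of $\zeta_1,\dots,\zeta_k$. Along a subsequence, $z^s\to z$ and $r_s^{-2}v(p^s+r_s\,\cdot)\to\tilde v$ locally uniformly in $\overline V$. The function $\frac12|x|^2-\tilde v$ satisfies the hypotheses of the theorem, and
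\[
\tilde v\le mQ,\qquad \tilde v(z)=mQ(z)\ge m\e>0 .
\]
Hence $z\in V$ and $I-D^2\tilde v(z)\ge I-mD^2Q$. The left side has determinant $1$, which contradicts \eqref{strict}. So $m=0$ and $v=0$.
\end{proof}

\section{$C^2$ regularity up to the $(n-2)$-faces}

We return to the polytope $\Om$. Let $E=F_i\cap F_j$ be a ridge and $y\in E$. The form $D^2\varphi(y)$ is positive definite on $\nu_i^\perp$ and on $\nu_j^\perp$. Choose a basis $t_3,\dots,t_n$ of $\nu_i^\perp\cap\nu_j^\perp$ which is orthonormal for this form. Complete it to orthonormal bases of $\nu_j^\perp$ by $t_1$ and of $\nu_i^\perp$ by $t_2$, with $t_1\cdot\nu_i>0$ and $t_2\cdot\nu_j>0$. By the Gram-Schmidt process, $T=(t_1,\dots,t_n)$ can be taken to depend smoothly on $D^2\varphi(y)$, with $|T|+|T^{-1}|\le C$.

The map $x\mapsto y+Tx$ sends $(\R_+)^2\times\R^{n-2}$ onto $W_E=\{\ell_i>0,\ell_j>0\}$, and $D^2\varphi(y)Tx\cdot Tx=|x|^2$ when $x_1x_2=0$. The vectors $t_3,\dots,t_n$ span the Euclidean volume $D_E^{-1/2}$. The distances of $t_1$ and $t_2$ from their span are $(D_E/D_{F_j})^{1/2}$ and $(D_E/D_{F_i})^{1/2}$. Therefore
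\[
c_E(y)=f(y)(\det T)^2.
\]
If $c=c_E(y)\le1$, define quadratic polynomials $P^\pm_{E,y}$ by
\begin{equation}\label{Ppm}
(P^\pm_{E,y}-\tau_y)(y+Tx)=P_c^\pm(x).
\end{equation}
These are the only convex quadratic polynomials with Hessian determinant $f(y)$ which agree on $\p W_E$ with the second order Taylor polynomial of $\varphi$ at $y$. Their Hessians lie between $C^{-1}I$ and $CI$ and are continuous in $y$. The angle at $E$ is $\theta_E(y)$ when measured by $D^2P^+_{E,y}$, and $\pi-\theta_E(y)$ when measured by $D^2P^-_{E,y}$.

\begin{remark}\label{rem-A}
In these coordinates, the quadratic part of a $C^2$ subsolution is $\frac12|x|^2+sx_1x_2$ with $1-s^2\ge c_E(y)$. If this inequality is strict, or if the angle is acute, so that $s>0$, then $c_E(y)<1$. The same applies to $\varphi$ on $\Gamma_{n-3}$ under (C1). So the assumptions of the last part of Theorem A imply those of Theorem \ref{main2}, with (i) if $\uu\not\equiv u$ and (ii) if $\uu\equiv u$. The first part of Theorem A is trivial if $\uu\equiv u$, and otherwise follows from Theorem \ref{main1}.
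\end{remark}

In the rest of this section we assume \eqref{H} and that $u$ satisfies the D-condition. Let $y_m\in\Gamma_{n-2}$, $y_m\to y$ and $r_m\to0^+$, and set
\[
u_m(x)=r_m^{-2}(u-\tau_{y_m})(y_m+r_mx).
\]
Along a subsequence, $\ell_l(y_m)/r_m\to a_l\in[0,\infty]$ for each $l$. Let $J=\{l:a_l<\infty\}$, and note that $y\in F_l$ for $l\in J$. By \eqref{C11}, a further subsequence converges to a convex function $U$ with bounded Hessian, such that
\begin{equation}\label{blow}
\begin{split}
\det D^2U&=f(y)\quad\text{in }V=\{\nu_l\cdot x>-a_l,\ l\in J\},\\
U&=\tfrac12D^2\varphi(y)x\cdot x\quad\text{on }\p V.
\end{split}
\end{equation}
Here $u_m(x_m)\to U(x)$ whenever $x_m\to x$ and $y_m+r_mx_m\in\oO$. We call $U$ a \emph{blow-up}.

If $y\in E\setminus\Gamma_{n-3}$, then Theorem \ref{thm-wedge} applies to $U\circ T$ and gives $c_E(y)\le1$. By continuity,
\begin{equation}\label{c1}
c_E\le1\quad\text{on every ridge }E.
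\end{equation}
We may therefore define
\[
\omega_E(y,r)=r^{-2}\sup_{\Om\cap B_r(y)}|u-P^+_{E,y}|,\qquad y\in E,\ r>0.
\]
This is a continuous function, bounded by a universal constant. If $y\in E$ is a point of $\Gamma_{n-2}$ nearest to $x\in\Om$, then \eqref{interp} gives
\begin{equation}\label{omega-C2}
|D^2u(x)-D^2P^+_{E,y}|\le C\omega_E(y,2d(x))^{\beta/(2+\beta)}.
\end{equation}

The next two lemmas express the stability of an acute angle.

\begin{lemma}\label{lem-bar}
Let $y\in E=F_i\cap F_j$. Let $P$ be a quadratic polynomial with $K^{-1}I\le D^2P\le KI$, such that the angle at $E$ measured by $D^2P$ is at most $\theta_0<\pi/2$. There are $\delta_0,C_0>0$, depending only on $n,K,\theta_0$, such that the following hold for $0<\delta\le\delta_0$, $D=\Om\cap B_\rho(y)$ and every convex $w\in C(\overline D)$.
\begin{itemize}
\item[(a)] If $\det D^2w\le\det D^2P+\delta$ in $D$ and $w\ge P-\delta|x-y|^2$ on $\p D$, then $w\ge P-C_0\delta|x-y|^2$ in $D$.
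\item[(b)] If $\det D^2w\ge\det D^2P-\delta$ in $D$ and $w\le P+\delta|x-y|^2$ on $\p D$, then $w\le P+C_0\delta|x-y|^2$ in $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=D^2P$ and $\psi=|x-y|^2+M\ell_i\ell_j$. Since $A^{-1}\nu_i\cdot\nu_j\le-K^{-1}\cos\theta_0$, we can fix $M>0$ with $\det A\cdot\tr(A^{-1}D^2\psi)\le-2$. For small $\delta$, the polynomials $P\pm\delta\psi$ are convex and
\[
\det D^2(P-\delta\psi)\ge\det A+\delta,\qquad \det D^2(P+\delta\psi)\le\det A-\delta.
\]
Also $|x-y|^2\le\psi\le(1+M)|x-y|^2$ in $\oO$. Both claims follow by comparison.
\end{proof}

\begin{lemma}\label{lem-prop}
Let $y\in E=F_i\cap F_j$ and $\theta_E(y)\le\theta_0<\pi/2$. Suppose either that $B_\rho(y)$ meets no facet other than $F_i,F_j$, or that {\rm(C1)} and {\rm(C2)} hold. Then, with $C$ depending also on $\theta_0$,
\begin{align}
|\varphi-P^+_{E,y}|&\le C|x-y|^{2+\beta}\quad\text{on }\p\Om\cap B_\rho(y),\label{bdry}\\
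\omega_E(y,r)&\le C\big(\omega_E(y,\rho)+\rho^\beta\big)\quad\text{for }0<r\le\rho.\label{propagate}
\end{align}
\end{lemma}

\begin{proof}
The polynomial $P^+_{E,y}$ is the Taylor polynomial of $\varphi$ at $y$ plus $t(y)\ell_i\ell_j$, with $|t(y)|\le C$. This gives \eqref{bdry} on $F_i\cup F_j$.

Now assume (C1) and (C2), and let $x\in F_l$, $l\ne i,j$. By \eqref{poly}, either $|x-y|\ge c$, and there is nothing to prove, or there is $y'\in E\cap F_l\subset\Gamma_{n-3}$ with $|y-y'|\le C|x-y|$. Conditions (C1) and (C2) give $t(y')=0$. Since
\[
\big|\sqrt{1-c_E(y)}-\sqrt{1-c_E(y')}\big|\le|c_E(y)-c_E(y')|/\cos\theta_0,
\]
formula \eqref{Ppm} gives $|t(y)|\le C|y-y'|^\beta$. This proves \eqref{bdry}.

For \eqref{propagate}, apply Lemma \ref{lem-bar} to $u$ and $P^+_{E,y}$ with $\delta=C(\omega_E(y,\rho)+\rho^\beta)$. If $\delta>\delta_0$, use instead the boundedness of $\omega_E$.
\end{proof}

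\begin{lemma}\label{lem-dich}
At each $y\in E\setminus\Gamma_{n-3}$, one of the following holds.
\begin{itemize}
\item[$(+)$] $\omega_E(y',r)\to0$ as $r\to0$ and $y'\to y$ in $E$.
\item[$(-)$] $c_E(y)<1$ and $u=P^-_{E,y}+o(|x-y|^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $c_E(y)=1$, then by Theorem \ref{thm-wedge} the only blow-up along sequences $y_m\to y$ is the quadratic part of $P^+_{E,y}$. This gives $(+)$.

Suppose that $c=c_E(y)<1$ and that $(-)$ fails. Then some blow-up with $y_m=y$ satisfies $U\circ T\ne P_c^-$. By Theorem \ref{thm-wedge}, $U\circ T=P_c^++o(|x|^2)$ at the origin. Hence $\liminf_{\rho\to0}\omega_E(y,\rho)=0$. Given $\e>0$, choose $\rho$ such that $\omega_E(y,\rho)+\rho^\beta<\e$ and $B_{2\rho}(y)$ meets only two facets. The inequality persists for $y'\in E$ near $y$. By \eqref{propagate}, $\omega_E(y',r)\le C\e$ for such $y'$ and all $r\le\rho$.
\end{proof}

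To exclude $(-)$, we first trade the rough subsolution for the solution of a nearby problem.

\begin{lemma}\label{lem-chi}
Let $\uu$ be a subsolution satisfying the D-condition, with $\max(u-\uu)\ge\sigma>0$. Then there is $0\le\chi\in C_c^\infty(\Om)$, $\chi\not\equiv0$, such that the solution $\tilde u$ with right-hand side $f+\chi$ satisfies the D-condition. Moreover, $\chi$ is a translate of a function depending only on $\sigma,\Om,\beta,\Lambda$, and $\dist(\supp\chi,\p\Om)\ge c\sigma$.
\end{lemma}

\begin{proof}
Let $x_1$ be a maximum point of $u-\uu$. We have $|\nabla u|\le C$, and $|\uu|\le C$ because $\tau_y\le\uu\le u$ for $y\in\Gamma_{n-2}$. By the convexity of $\uu$, we have $u-\uu\ge\sigma-Ct$ on $(1-t)x_1+t\Om$. So $u-\uu\ge\sigma/2$ on a ball $B_{2r}(x_0)\subset\Om$ with $r=c\sigma$.

Take a bump function $\chi$ supported in $B_r(x_0)$, so small that \eqref{stab} gives $\tilde u\ge u-\sigma/2$. Then $\tilde u\ge\uu$ in $B_{2r}(x_0)$. Outside $\overline{B_r(x_0)}$ we have $\det D^2\tilde u=f$, so $\tilde u\ge\uu$ there too, by comparison.
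\end{proof}

For such a pair, $w=u-\tilde u$ is nonnegative, is not identically zero, and is of class $C^2(\Om)$ by Theorem \ref{thm-C11}. The concavity of $\log\det$ and the strong maximum principle give
\begin{equation}\label{super}
u^{ab}w_{ab}\le\log\frac{f}{f+\chi}\le0,\qquad w>0\quad\text{in }\Om.
\end{equation}

\begin{theorem}\label{thm-ridge}
Suppose there is a subsolution $\uu\not\equiv u$ satisfying the D-condition. Then $u\in C^2(\oO\setminus\Gamma_{n-3})$, and $D^2u(y)=D^2P^+_{E,y}$ for $y\in E\setminus\Gamma_{n-3}$.
\end{theorem}

\begin{proof}
By \eqref{weighted}, \eqref{omega-C2} and Lemma \ref{lem-dich}, it suffices to exclude $(-)$. Suppose that it holds at $y\in E=F_i\cap F_j$. Take $\tilde u$ from Lemma \ref{lem-chi} and let $w=u-\tilde u$. Theorem \ref{thm-wedge}, applied to the blow-ups of $\tilde u$ at $y$, gives $\tilde u\ge P^-_{E,y}-o(|x-y|^2)$. Hence
\begin{equation}\label{small}
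w=o(|x-y|^2).
\end{equation}

The angle measured by $A=D^2P^-_{E,y}$ is obtuse, so $A^{-1}\nu_i\cdot\nu_j>0$. Let $\psi=\ell_i\ell_j-\eta|x-y|^2$. For small $\eta>0$ we have $\tr(A^{-1}D^2\psi)>0$, and the cone $\mathcal C=W_E\cap\{\psi>0\}$ is not empty. In $\overline{\mathcal C}$ we have $\ell_i,\ell_j\ge\eta|x-y|$. So $(-)$ and \eqref{interp} imply that $D^2u(x)\to A$ as $x\to y$ in $\mathcal C$.

Thus, for small $\rho$, we have $u^{ab}\psi_{ab}>0$ in $\mathcal C\cap B_\rho(y)$, and $\overline{\mathcal C}\cap\p B_\rho(y)$ is a compact subset of $\Om$. By \eqref{super}, there is $\e>0$ such that $w\ge\e\psi$ on the boundary of $\mathcal C\cap B_\rho(y)$, and hence inside. This contradicts \eqref{small}.
\end{proof}

\section{$C^2$ regularity up to the $(n-k)$-faces, $3\le k\le n$}

The first lemma is a classical fact about non-obtuse cones \cite{Co}; see also \cite[Proposition 5.1]{HS}. We include the short proof.

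\begin{lemma}\label{lem-cox}
Assume {\rm(C2)}, and let $y\in\Gamma_{n-3}$ and $A=D^2\varphi(y)$. The normals of the facets through $y$ are linearly independent, and any two of them satisfy $A^{-1}\nu_i\cdot\nu_j\le0$.
\end{lemma}

\begin{proof}
We may assume $y=0$ and $A=I$. Let $G_i$ be the facets of the tangent cone. Within its hyperplane, $G_i$ is defined by the inequalities $\ell_l\ge0$ for which $G_i\cap G_l$ has dimension $n-2$. For these $l$ we have $\nu_i\cdot\nu_l\le0$. So $x-\ell_i(x)\nu_i\in G_i$ for every $x$ in the closed cone. Taking $x\in G_j\setminus G_i$ and applying $\ell_j$, we get $\nu_i\cdot\nu_j\le0$ for every $j\ne i$.

If $\sum a_l\nu_l=0$, then $\xi=\sum_{a_l>0}a_l\nu_l=\sum_{a_l<0}|a_l|\nu_l$ satisfies $|\xi|^2\le0$. Pairing $\xi=0$ with an interior point of the cone shows that all $a_l$ vanish.
\end{proof}

The next theorem does not require a subsolution different from $u$.

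\begin{theorem}\label{thm-vertex}
Assume \eqref{H}, {\rm(C1)}, {\rm(C2)}, and that $u$ satisfies the D-condition. Then $D^2u(x)\to D^2\varphi(y)$ as $x\to y$, for every $y\in\Gamma_{n-3}$.
\end{theorem}

\begin{proof}
Let $E=F_i\cap F_j$ be a ridge through $y$. By (C1) and (C2), $D^2P^+_{E,y}=D^2\varphi(y)$. In view of \eqref{omega-C2}, it suffices to show that
\begin{equation}\label{goal}
\omega_E(y_m,r_m)\to0\quad\text{whenever }y_m\in E,\ y_m\to y,\ r_m\to0^+.
\end{equation}
We may pass to subsequences. Let $U$ be a blow-up as in \eqref{blow}. Then \eqref{goal} follows if $U=\frac12D^2\varphi(y)x\cdot x$. Put $\rho_m=\min_{l\ne i,j}\ell_l(y_m)$. Since $y$ lies on a third facet, $\rho_m\to0$.

{\it Case 1. $\rho_m/r_m$ is bounded.} Then $J$ has at least three elements. By Lemma \ref{lem-cox}, $V$ is a translate of a cone with linearly independent normals. We translate, subtract an affine function, and change variables so that $D^2\varphi(y)=I$. By (C1) and Lemma \ref{lem-cox}, Theorem \ref{thm-cone} applies and identifies $U$.

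{\it Case 2. $\rho_m/r_m\to\infty$ and $c_E(y)=1$.} Then $J=\{i,j\}$, and Theorem \ref{thm-wedge} identifies $U$.

{\it Case 3. $\rho_m/r_m\to\infty$ and $c_E(y)<1$.} Case 1, with the radii $\rho_m$, gives $\omega_E(y_m,\rho_m)\to0$. The angles $\theta_E(y_m)$ stay away from $\pi/2$ for large $m$, so \eqref{propagate} gives \eqref{goal}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
Since $u\ge\uu$, the solution satisfies the D-condition. Part (a) is Theorem \ref{thm-C11} together with \eqref{c1}, and part (b) is Theorem \ref{thm-ridge}. Under (C1) and (C2), Theorem \ref{thm-vertex} shows that $D^2u$ also has a limit at each point of $\Gamma_{n-3}$, so $u\in C^2(\oO)$.

Conversely, let $u\in C^2(\oO)$ and $y\in\Gamma_{n-3}$. The quadratic form $D^2(u-\varphi)(y)$ vanishes on three distinct hyperplanes, so it is zero. This gives (C1). Condition (C2) follows from (b) by continuity along each ridge through $y$.
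\end{proof}

By Lemma \ref{lem-cox}, (C2) forces $\Om$ to be simple. The converse was shown in \cite[Proposition 5.1]{HS} for $n=2,3$. It holds in every dimension.

\begin{prop}\label{prop-simple}
Every simple polytope $\Om\subset\R^n$ carries a uniformly convex $\varphi\in C^\infty(\oO)$ which satisfies the strong A-condition on $\Gamma_{n-2}$. The angles can be taken arbitrarily close to $\pi/2$.
\end{prop}

\begin{proof}
The conditions are open in $C^2(\oO)$, so it suffices to find $\varphi\in C^2(\R^n)$. By \eqref{poly}, there is $\delta>0$ such that, for each $x\in\oO$, the facets with $\ell_l(x)<\delta$ have a common point. Since $\Om$ is simple, their normals are linearly independent. For $t,\e\in(0,1)$, let
\[
g(s)=\big((1-s/\delta)^+\big)^4,\qquad S=\sum_{l=1}^Ng(\ell_l),\qquad \varphi=S+\frac t2S^2+\frac\e2|x|^2 .
\]
Fix $y\in\oO$, and put $J=\{l:\ell_l(y)<\delta\}$ and $\xi_l=\nu_l\cdot\xi$. Then
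\[
D^2\varphi(y)\xi\cdot\xi=\sum_{l\in J}a_l\xi_l^2+t\Big(\sum_{l\in J}b_l\xi_l\Big)^2+\e|\xi|^2,
\]
where $a_l=(1+tS)g''(\ell_l)>0$, $b_l=-g'(\ell_l)>0$ and $b_l/a_l\le\delta/3$. In particular $\varphi$ is uniformly convex.

Let $y$ lie on a ridge $F_i\cap F_j$, and let $q_\e(\xi_i,\xi_j)$ be the minimum of this form over the vectors $\xi$ with prescribed $\xi_i,\xi_j$. This is the quotient metric in the plane transverse to the ridge, where the wedge is the positive quadrant. So the cosine of the dihedral angle is $q_{ij}/\sqrt{q_{ii}q_{jj}}$, in terms of the matrix entries of $q_\e$.

For $\e=0$, put $\kappa=1+t\sum_{l\in J\setminus\{i,j\}}b_l^2/a_l$. The minimum is attained when $\xi_l=-t\kappa^{-1}(b_l/a_l)(b_i\xi_i+b_j\xi_j)$ for $l\in J\setminus\{i,j\}$, and
\[
q_0=a_i\xi_i^2+a_j\xi_j^2+t\kappa^{-1}(b_i\xi_i+b_j\xi_j)^2 .
\]
With constants depending only on $\Om$ and $\delta$, we have $1\le\kappa\le C$, and some minimizer satisfies $|\xi|^2\le C(\xi_i^2+\xi_j^2)$. Hence $q_0\le q_\e\le q_0+C\e(\xi_i^2+\xi_j^2)$. Since $b_i=b_j=4/\delta$, we obtain
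\[
ct-C\e\le q_{ij}\le C(t+\e),\qquad q_{ii},q_{jj}\ge12/\delta^2,
\]
uniformly in $y$. It remains to take $t$ small and $\e$ much smaller than $t$.
\end{proof}

\section{$C^{2,\alpha}$ regularity up to $\p\Om$}

We first show that a $C^2$ solution with acute angles has a subsolution below it.

\begin{lemma}\label{lem-open}
Suppose that $u\in C^2(\oO)$ satisfies the strong A-condition on $\Gamma_{n-2}$. There is $\e>0$ such that, for every continuous $\tilde f$ with $0<\tilde f\le f+\e$, the solution $\tilde u$ with right-hand side $\tilde f$ satisfies the D-condition.
\end{lemma}

\begin{proof}
The Taylor polynomials $P_y$ of $u$ at the points $y\in\Gamma_{n-2}$ satisfy the assumptions of Lemma \ref{lem-bar} with common $K$ and $\theta_0$. Let $\delta=\min\{\delta_0,(2KC_0)^{-1}\}$. Choose $\rho>0$ such that, for all $y\in\Gamma_{n-2}$,
\[
|u-P_y|\le\tfrac\delta2|x-y|^2,\qquad |f-f(y)|\le\tfrac\delta2\qquad\text{in }\Om\cap B_\rho(y).
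\]
We have $\tilde u=u$ on $\p\Om$, and \eqref{stab} controls $\tilde u$ on $\p B_\rho(y)$. So Lemma \ref{lem-bar}(a) applies to $\tilde u$ when $\e$ is small. It gives $\tilde u\ge P_y-C_0\delta|x-y|^2\ge\tau_y$ near $y$. Since $\tilde u$ is convex and $\tilde u(y)=\tau_y(y)$, we get $\tilde u\ge\tau_y$ in $\Om$.
\end{proof}

\begin{remark}
Let $n\ge3$, take $\varphi$ from Proposition \ref{prop-simple}, and let $f=\det D^2\varphi+\e$ with $\e>0$ small. By Lemma \ref{lem-open}, the solution with right-hand side $f+\e$ is a subsolution satisfying the D-condition, so Theorem \ref{main1} applies. These data have no $C^2$ subsolution, since its Hessian at a vertex would equal $D^2\varphi$.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
If $u\in C^2(\oO)$, its Taylor polynomial $P_y$ at $y\in E$ is one of $P^\pm_{E,y}$. Since $c_E<1$ and $E$ is connected, the sign is constant on $E$. If $n\ge3$, then $E$ meets $\Gamma_{n-3}$, where $D^2u=D^2\varphi$, and (C2) forces the sign $+$. So the A-condition is automatic for $n\ge3$.

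Theorem \ref{main1} shows that (i) implies (ii). Under (ii) the angles are $\theta_E<\pi/2$, so Lemma \ref{lem-open} with $\tilde f=f+\e$ gives (i). Clearly (iii) implies (ii). It remains to prove that (ii) implies (iii), with the stated bound.

Assume (ii). Then $u$ satisfies the D-condition, $P_y=P^+_{E,y}$, and
\[
\bar\omega(r):=\sup\{\omega_E(y,r'):E\text{ a ridge},\ y\in E,\ r'\le r\}\to0\quad\text{as }r\to0 .
\]
For $r\le\diam\Om$, the set $\Om\cap B_r(y)$ contains a ball of radius $cr$. So every quadratic polynomial $P$ satisfies
\begin{equation}\label{polyn}
|D^2P|\le Cr^{-2}\sup_{\Om\cap B_r(y)}|P|.
\end{equation}
Let $x\in\Om$, $y\in\Gamma_{n-2}$, and let $y'\in\Gamma_{n-2}$ be nearest to $x$. Using \eqref{omega-C2} at $y'$, and \eqref{polyn} for $P_y-P_{y'}$ with $r=|x-y|$, we get
\begin{equation}\label{modulus}
|D^2u(x)-D^2u(y)|\le C\bar\omega(3|x-y|)^{\beta/(2+\beta)}.
\end{equation}
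In Steps 1--3 the constants may also depend on $\theta_*$, on the exponents, and on the rate at which $\bar\omega$ tends to zero.

{\it Step 1. If $0<\alpha'\le\beta$ and $\alpha'<\alpha_*$, then}
\begin{equation}\label{pointwise}
|u-P_y|\le C|x-y|^{2+\alpha'}\quad\text{in }\Om,\quad\text{for all }y\in\Gamma_{n-2}.
\end{equation}
Let $y\in E$. After an affine change of variables with universal bounds, we have $y=0$, $D^2P_y=I$ and $W_E=\{|\vartheta|<\theta_E(y)/2\}$, where $(r,\vartheta)$ are polar coordinates in the $(x_1,x_2)$-plane. The whole polytope then lies in the wedge $\{|\vartheta|<\theta_*/2\}$.

Let $v=u-P_y$. By \eqref{bdry}, $|v|\le C|x|^{2+\beta}$ on $\p\Om$. In $\Om$,
\begin{equation}\label{linear}
A^{ab}v_{ab}=\det(I+D^2v)-1=O(|x|^\beta),\qquad (A^{ab})=\int_0^1\operatorname{cof}(I+tD^2v)\,dt.
\end{equation}
Let $\Phi$ be the barrier of Lemma \ref{lem-app} with $\gamma=2+\alpha'$. By \eqref{modulus}, there is $\rho>0$, independent of $y$, such that $A^{ab}\Phi_{ab}\le-\frac12|x|^{\alpha'}$ in $\Om\cap B_\rho$. Since $|v|\le C|x|^2$ everywhere, the maximum principle gives $|v|\le C\Phi$ in $\Om\cap B_\rho$, and \eqref{pointwise} follows.

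{\it Step 2. If \eqref{pointwise} holds for some $\alpha'\in(0,\beta]$, then $[D^2u]_{C^{\alpha'}(\oO)}\le C$.}
Let $x\in\Om$, $d=d(x)$, and let $y\in\Gamma_{n-2}$ be nearest to $x$. The ball $B_{cd}(x)$ meets at most one facet. In it, $u-P_y$ solves the linear equation \eqref{linear}. Rescale the ball to unit size and divide $u-P_y$ by $d^{2+\alpha'}$. The resulting function is bounded, by \eqref{pointwise}. The coefficients are uniformly elliptic and bounded in $C^\beta$, by \eqref{C11} and \eqref{weighted}. The right-hand side is bounded in $C^\beta$. The boundary values are bounded, and so is the $C^\beta$ seminorm of their Hessian. The interior and boundary Schauder estimates \cite[Chapter 6]{GT} give, with a smaller $c$,
\[
|D^2u(x)-D^2P_y|\le Cd^{\alpha'},\qquad [D^2u]_{C^{\alpha'}(\Om\cap B_{cd}(x))}\le C.
\]
Also, \eqref{pointwise} and \eqref{polyn} give $|D^2P_y-D^2P_{y'}|\le C|y-y'|^{\alpha'}$ for $y,y'\in\Gamma_{n-2}$.

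Now take $x,x'\in\Om$ with $d(x')\le d(x)$. If $|x-x'|<cd(x)$, use the local seminorm bound. Otherwise, the nearest points $y,y'\in\Gamma_{n-2}$ satisfy $|x-y|+|y-y'|+|y'-x'|\le C|x-x'|$, and we use the other two bounds. This proves the claim.

Steps 1 and 2 give (iii) when $\beta\le\alpha_*$.

{\it Step 3. The case $\alpha_*<\beta$.} By Steps 1 and 2, $u\in C^{2,\alpha'}(\oO)$ with $\alpha'=\frac34\alpha_*$. In the coordinates of Step 1, expanding the determinant gives
\[
|\Delta v|\le C(|x|^\beta+|D^2v|^2)\le C|x|^{\gamma-2},\qquad \gamma=2+\min\{\beta,2\alpha'\}\in(2+\alpha_*,3).
\]
Also $|v|\le C|x|^\gamma$ on $\p\Om$. Let $\Phi$ be the barrier of Lemma \ref{lem-app} for this $\gamma$. The maximum principle for the Laplacian in $\Om$ gives $|v|\le C\Phi\le C|x|^{2+\alpha_*}$. Thus \eqref{pointwise} holds with exponent $\alpha_*$, and Step 2 gives (iii).

{\it Step 4. The bound.} We must show that $\bar\omega(r)\to0$ uniformly over all data satisfying the hypotheses and (i), with $\Om,\beta,\Lambda,\theta_*$ fixed and $\max(u-\uu)\ge\sigma>0$. Suppose not. Then there are such data $(f_m,\varphi_m)$, a ridge $E$, points $y_m\in E$ and radii $r_m\to0$ with $\omega^{(m)}_E(y_m,r_m)\ge\e>0$.

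Let $u^{(m)}$ be the solutions, and let $\chi_m,\tilde u^{(m)}$ be given by Lemma \ref{lem-chi}. Along a subsequence, $y_m\to y$ and $\varphi_m\to\varphi$ in $C^2$. By Theorem \ref{thm-C11}, we may also assume that $f_m,\chi_m,u^{(m)},\tilde u^{(m)}$ converge uniformly to $f,\chi,u,\tilde u$, with $\chi\not\equiv0$. The limit data satisfy \eqref{H}, (C1) and (C2), and $\tilde u\not\equiv u$ is a subsolution satisfying the D-condition. By Theorem \ref{main1}, $\omega_E(y,\rho)\to0$ as $\rho\to0$. On the other hand, for fixed $\rho$, \eqref{propagate} gives
\[
\e\le C\lim_{m\to\infty}\big(\omega_E^{(m)}(y_m,\rho)+\rho^\beta\big)=C\big(\omega_E(y,\rho)+\rho^\beta\big).
\]
This is a contradiction for small $\rho$.
\end{proof}

The optimality of the exponent comes from a lemma of Hopf type. For the planar model problem, compare \cite[Section 3]{HS0}. Here $\theta_*=\pi/2$ is allowed.

\begin{lemma}\label{lem-sharp}
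Let $u$ and $\tilde u$ solve \eqref{MA} with right-hand sides $f$ and $f+\chi$, where $0\le\chi\in C_c^\infty(\Om)$ and $\chi\not\equiv0$. Suppose that both belong to $C^{2,\alpha'}(\oO)$, $0<\alpha'<1$, and satisfy the A-condition on $\Gamma_{n-2}$. Then $\alpha'\le\pi/\theta_*-2$.
\end{lemma}

\begin{proof}
Otherwise there are a ridge $E$, a point $y\in E\setminus\Gamma_{n-3}$ and $p>1$ such that $\mu=\pi/\theta_E(y)\ge2$ satisfies $p\mu<2+\alpha'$. Use the coordinates of Step 1 above. Both solutions have the Taylor polynomial $P^+_{E,y}$, so $w=u-\tilde u=O(|x|^{2+\alpha'})$.

For small $\eta>0$, let
\[
G=r^\mu\cos\mu\vartheta-(\eta|x|)^\mu,\qquad \mathcal C=W_E\cap\{G>0\}.
\]
In $\mathcal C$ we have $\eta|x|<r$. Therefore
\[
G\le r^\mu,\qquad |\nabla G|\ge\mu(1-\eta)r^{\mu-1},\qquad |D^2G|\le Cr^{\mu-2},\qquad |\Delta G|\le C\eta^2r^{\mu-2}.
\]
It follows that
\begin{align*}
u^{ab}(G^p)_{ab}&=pG^{p-2}\big[(p-1)u^{ab}G_aG_b+Gu^{ab}G_{ab}\big]\\
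&\ge pG^{p-2}r^{2\mu-2}\big[c(p-1)-C\eta^2-C|D^2u-I|\big]>0
\end{align*}
in $\mathcal C\cap B_\rho$, if $\eta$ and $\rho$ are small. The set $\overline{\mathcal C}\cap\p B_\rho$ is a compact subset of $\Om$. By \eqref{super} and the maximum principle, $w\ge\e G^p$ in $\mathcal C\cap B_\rho$ for some $\e>0$. This is impossible, because $G^p$ is homogeneous of degree $p\mu<2+\alpha'$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main3}}]
Conditions (C1), (C2) and the functions $c_E$ do not depend on $s$. The solutions $u_s$ decrease in $s$, and by \eqref{stab} they depend continuously on $s$ in $C(\oO)$. So the set of $s\ge0$ for which $u_s$ satisfies the D-condition is a closed interval containing $0$. It has positive length by Lemma \ref{lem-open}. For $s$ in this interval we have $|u_s|\le C$. This bounds the gradient of $u_s$ on $\supp\chi$, and hence bounds $s\int\chi$. The interval is therefore $[0,s_*]$ with $0<s_*<\infty$.

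If $s<s_*$, then $u_{s_*}\not\equiv u_s$ is a subsolution of the problem for $u_s$. So (a) follows from Theorem \ref{main2} and Lemma \ref{lem-sharp}.

By Theorem \ref{main1}(a), $u_{s_*}\in C^{1,1}(\oO)$. If $n\ge3$ and $u_{s_*}\in C^2(\oO)$, then $u_{s_*}$ satisfies the strong A-condition, by Theorem \ref{main2} and $c_E<1$. Lemma \ref{lem-open} then contradicts the maximality of $s_*$. This proves (b).

If $s>s_*$, Lemma \ref{lem-D} shows that $u_s$ is not differentiable at some point of $\Gamma_{n-2}$. For large $M$ and every $i$, we have $u_s\ge u_0-M\ell_i$ on $\supp\chi\cup\p\Om$, and hence in $\Om$ by comparison. So $u_s\ge u_0-M\dist(\cdot,\p\Om)$. A convex function lying above a Lipschitz function with the same boundary values is Lipschitz. This proves (c).

For the last assertion, take $\varphi$ from Proposition \ref{prop-simple} and $f=\det D^2\varphi$, so that $u=\varphi$.
\end{proof}

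\begin{remark}
The assumption $c_E<1$ in Theorem \ref{main2} cannot be dropped. Suppose that (C1), (C2) and (i) hold but $c_E=1$ somewhere, and take $\chi$ from Lemma \ref{lem-chi}. By Theorem \ref{main1} and Lemma \ref{lem-sharp}, the solutions $u_s$, $0\le s<1$, all lie in $C^2(\oO)$, and at most one of them has a H\"older continuous Hessian. A particular example of this failure was constructed in \cite[Section 6]{HS}.
\end{remark}

The D-condition can be checked one point at a time. This leads to a criterion of the type of \cite[Theorem 6.1]{HS}, which was stated for $n=2,3$. Write $N_\e=\{x\in\oO:|x-y|<\e\text{ for some }y\in\Gamma_{n-3}\}$.

\begin{theorem}\label{thm-small}
Let $\varphi\in C^{2,\beta}(\oO)$ satisfy the strong A-condition on $\Gamma_{n-3}$, and suppose that for some $\lambda>0$
\begin{equation}\label{unif}
\varphi(x)\ge\tau_z(x)+\lambda|x-z|^2\quad\text{for all }x,z\in\p\Om.
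\end{equation}
There is $\e>0$, depending only on $\Om$ and $\varphi$, with the following property. If $0<f\in C^\beta(\oO)$ satisfies {\rm(C1)} and
\[
f\le\det D^2\varphi+\e\ \text{ in }N_\e,\qquad f\le\e\ \text{ in }\Om\setminus N_\e,
\]
then $c_E<1$ on every ridge, and $u\in C^{2,\alpha}(\oO)$ with $\alpha$ as in Theorem \ref{main2}.
\end{theorem}

\begin{proof}
By \eqref{unif}, $\sup_{z\in\p\Om}\tau_z$ is a continuous convex extension of the boundary data, and \eqref{H} holds for some $\Lambda$. In this proof, constants depend only on $\Om$ and $\varphi$. Let $\uu$ be the solution with right-hand side $f+\e$. Since $\int_\Om(f+\e)\le C\e$, Alexandrov's maximum principle gives
\begin{equation}\label{ABP}
\uu\ge w-C\e^{1/n}\quad\text{in }\Om
\end{equation}
for every affine $w$ with $w\le\varphi$ on $\p\Om$. Taking supporting planes, we get the same for every convex $w$ on $\R^n$ with $w\le\varphi$ on $\p\Om$.

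There is $r_0>0$ such that $\varphi$ is convex in $\oO\cap B_{r_0}(z)$ for all $z\in\Gamma_{n-3}$. If $p\in\oO$ is close enough to such a point $z$, then $\tau_p\le\varphi$ on $\p\Om$. Indeed, this holds in $B_{r_0}(z)$ by convexity, and outside it by \eqref{unif} and $|\tau_p-\tau_z|\le C|p-z|$. So for small $\rho$, \eqref{ABP} gives $\uu\ge\varphi-C\e^{1/n}$ in $N_{3\rho}$.

Let $y\in E\cap N_{2\rho}$, where $E$ is a ridge. By \eqref{poly}, $y$ is within $C\rho$ of $E\cap\Gamma_{n-3}$. So, for small $\rho$, the Taylor polynomial $P$ of $\varphi$ at $y$ satisfies the assumptions of Lemma \ref{lem-bar}, with $K,\theta_0$ independent of $y$ and $\rho$. Let $\delta=\min\{\delta_0,(2KC_0)^{-1}\}$. Fix $\rho$ so small that
\[
|\varphi-P|\le\tfrac\delta2|x-y|^2,\qquad 0<\det D^2\varphi\le\det D^2P+\tfrac\delta2\qquad\text{in }\Om\cap B_\rho(y).
\]
For small $\e$, Lemma \ref{lem-bar}(a) applies to $\uu$ and gives $\uu\ge\tau_y$ near $y$.

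Now let $y\in\Gamma_{n-2}\setminus N_{2\rho}$. For small $\e$ we have $f+\e\le2\e\le\lambda^n$ in $D=\Om\cap B_\rho(y)$. By \eqref{unif} and \eqref{ABP}, $\uu\ge\tau_y+\frac\lambda2|x-y|^2$ on $\p D$, and hence in $D$.

By convexity, $\uu$ satisfies the D-condition. Theorem \ref{main1}(a), applied to the right-hand side $f+\e$, gives $c_E(f+\e)/f\le1$. So $c_E<1$, and Theorem \ref{main2} applies with the subsolution $\uu$.
\end{proof}

\section{Appendix}

We construct the barrier used in Section 6. As before, $(r,\vartheta)$ are polar coordinates in the $(x_1,x_2)$-plane.

\begin{lemma}\label{lem-app}
Let $0<\theta_*<\pi/2$, $\mu=\pi/\theta_*$, $R>0$ and $W=\{|\vartheta|<\theta_*/2\}\cap B_R\subset\R^n$. For each $\gamma\in(2,3)$ with $\gamma\ne\mu$, there is $\Phi\in C^2(W)\cap C(\overline W)$ such that
\[
\Delta\Phi\le-|x|^{\gamma-2},\qquad |x|^\gamma\le\Phi\le C|x|^{\min\{\gamma,\mu\}}\qquad\text{in }W.
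\]
If $\gamma<\mu$, then also $|D^2\Phi|\le C|x|^{\gamma-2}$. Here $C$ depends only on $n,\theta_*,\gamma,R$.
\end{lemma}

\begin{proof}
For $s\in\{2,\gamma\}$ we have $\cos(s\theta_*/2)\ne0$. The function
\[
g_s=\frac{r^s}{s^2}\Big(\frac{\cos s\vartheta}{\cos(s\theta_*/2)}-1\Big)
\]
vanishes for $|\vartheta|=\theta_*/2$ and satisfies $\Delta g_s=-r^{s-2}$. It is nonnegative in $W$ if $s<\mu$. Since $g_2$ is homogeneous of degree two and $g_2\le Cr^2$,
\[
\Delta(|x|^{\gamma-2}g_2)=-|x|^{\gamma-2}+(\gamma-2)(\gamma+n)|x|^{\gamma-4}g_2\le-|x|^{\gamma-2}+Cr^{\gamma-2}.
\]
Take $M_1=\gamma(\gamma+n-2)+1$, and then $M_2$ large. The function
\[
\Phi_0=|x|^\gamma+M_1|x|^{\gamma-2}g_2+M_2g_\gamma
\]
satisfies $\Delta\Phi_0\le-|x|^{\gamma-2}$, $|\Phi_0|\le C|x|^\gamma$ and $|D^2\Phi_0|\le C|x|^{\gamma-2}$. If $\gamma<\mu$, take $\Phi=\Phi_0$.

If $\gamma>\mu$, let $h=r^\mu\cos\mu\vartheta$, which is harmonic and positive in $W$. Since $\cos\mu\vartheta$ has simple zeros at $\pm\theta_*/2$, we have $|g_\gamma|\le Cr^{\gamma-\mu}h\le Ch$ in $W$. Take $\Phi=\Phi_0+M_3h$ with $M_3$ large.
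\end{proof}

\end{document}
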